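\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}

\title[Distinct consecutive products by local deletion]{Distinct Consecutive Products by Local Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Chojecki's theorem that some integer sequence of density one has no two blocks of consecutive terms with the same product.  The construction passes through overlapping windows of polylogarithmic length and deletes from each a small set that meets every possible repetition of a product.  The only fact needed about the distribution of primes is Chebyshev's upper bound.  The resulting set also has density one in all intervals $(X,X+(\log X)^4]$.
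\end{abstract}

\maketitle

\section{Introduction}

A question of Erd\H{o}s and Graham \cite[p.~84]{ErdosGraham} asks for integers $d_1<d_2<\cdots$ of density one whose products
\[
 d_ud_{u+1}\cdots d_v,\qquad 1\leq u\leq v,
\]
are pairwise different.  Selfridge obtained density greater than $1/e-\varepsilon$ (see \cite{Bloom}), and Chojecki \cite{Chojecki} settled the question, with a proof credited there to GPT-5.6 Sol.  We give an elementary proof, which yields a short-interval estimate as well.

\begin{theorem}\label{thm:main}
There is a set $A=\{d_1<d_2<\cdots\}\subseteq\N$ of natural density one for which the products $d_u\cdots d_v$, $1\leq u\leq v$, are pairwise different.  Moreover, for all large $X$ and all $Y\geq(\log X)^4$,
\begin{equation}\label{eq:short}
 \bigl|(X,X+Y]\setminus A\bigr|\ll\frac{Y}{\log\log X}.
\end{equation}
\end{theorem}

The proof in \cite{Chojecki} keeps or discards whole prime gaps.  It relies on a uniform bound for integral points on curves \cite{CCDN}, on primes in almost all intervals of length $X^{2/43+\varepsilon}$ \cite{Li}, and on a multiscale analysis of how one discarded gap causes another.  These tools save a power of $\log X$ in $|[1,X]\setminus A|$, which is more than \eqref{eq:short} gives, but none of them is needed for density one.  We bound the number of deletions in each short window \emph{whatever set was chosen before it}, so the effects of earlier deletions never have to be traced.

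The only estimate we quote is Chebyshev's bound
\begin{equation}\label{eq:Chebyshev}
 \pi(h)\ll h/\log h\qquad(h\geq2).
\end{equation}
The reduction to disjoint blocks, the comparison of their lengths, and the count of blocks crossing a given point are as in \cite{Chojecki}.  Using primes that exceed the length of an interval is classical; see, for example, \cite{ErdosSelfridge}.  Lemma~\ref{lem:smooth} is the binomial-coefficient argument from Erd\H{o}s's proof of the Sylvester--Schur theorem \cite{Erdos}, and Lemma~\ref{lem:greedy} is the standard greedy covering bound \cite{Johnson,Lovasz,Stein}.  Both are proved below.

When an interval is used as a set, it means the set of integers in it.  A \emph{block} of $B\subseteq\N$ is a nonempty finite set of consecutive elements of $B$, and $\Pi(T)$ is the product of the elements of $T$.  Fix a sufficiently large integer $x_0$, and for $k\geq0$ define
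\begin{equation}\label{eq:parameters}
 x_{k+1}=x_k+\lceil(\log x_k)^4\rceil,\qquad
 I_k=(x_k,x_{k+1}],\qquad J_k=I_k\cup I_{k+1}.
\end{equation}
Implied constants are absolute; in particular, they do not depend on $x_0$.

\section{The construction and its candidates}

At stage $k\geq0$ we choose a set $D_k\subseteq J_k$ to be deleted.  Let
\[
 B_k=(x_0,x_k]\setminus\bigcup_{j<k}D_j,\qquad
 G_k=\{n\in J_k: n\text{ has a prime factor larger than }|J_k|\}.
\]
A prime larger than $|J_k|$ divides at most one element of $J_k$.  Thus every $n\in G_k$ has a \emph{private prime}, which divides $n$ and no other element of $J_k$.

Call a nonempty set $T\subseteq G_k$
\begin{enumerate}
 \item an \emph{inner candidate} if $\Pi(T)=\Pi(E)$ for some block $E$ of $B_k$;
 \item a \emph{crossing candidate} if $|T|\geq|I_k|/2$ and $\Pi(T)=\Pi(E)/\Pi(F)$ for some blocks $E,F$ of $B_k$.
\end{enumerate}
Let $D_k$ consist of $J_k\setminus G_k$ together with a smallest subset of $G_k$ that meets every candidate of either kind.  Finally, put
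\[
 A=(x_0,\infty)\setminus\bigcup_{k\geq0}D_k.
\]
Then $A\cap J_k\subseteq G_k$, and no candidate from any stage is contained in $A$.  Also $A\cap[1,x_k]=B_k$, because the stages $j\geq k$ delete only integers larger than $x_k$.

\begin{lemma}[Candidates detect equal products]\label{lem:detect}
If $|A\cap I_k|\geq|I_k|/2$ for every $k$, then different blocks of $A$ have different products.
\end{lemma}

\begin{proof}
Suppose that two different blocks have the same product.  Since $1\notin A$, neither contains the other.  Removing their intersection leaves blocks $E,R$ of $A$ with $\max E<\min R$ and $\Pi(E)=\Pi(R)$.  Let $k\geq0$ be least such that $\max R\leq x_{k+2}$.

If $\min R>x_k$, then $R\subseteq G_k$.  An element of $E\cap J_k$ would have a private prime dividing $\Pi(E)$ but not $\Pi(R)$.  Hence $E$ is a block of $B_k$, and $R$ is an inner candidate.

If $\min R\leq x_k$, then $k\geq1$, and $\max R>x_{k+1}$ by minimality.  The set $T=R\cap J_k\subseteq G_k$ therefore contains $A\cap I_k$, so $|T|\geq|I_k|/2$.  Both $E$ and $F=R\setminus T$ are blocks of $B_k$, and so $T$ is a crossing candidate.

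In either case $A$ contains a candidate, which is impossible.
\end{proof}

\section{Uniform counting of candidates}

It remains to show that the sets $D_k$ are small.  Fix a stage $k$ and write
\[
 x=x_k,\qquad L=\log x,\qquad h=|J_k|.
\]
Thus $J_k=(x,x+h]$ and $2L^4\leq h\leq3L^4\leq x$.  The next lemma uses nothing about $B_k$ except that it lies in $[2,x]$.

\begin{lemma}[Number of candidates]\label{lem:count}
There are at most $x^4$ crossing candidates.  The number $N_s$ of inner candidates with $s$ elements satisfies
\begin{equation}\label{eq:count}
 N_s\leq2sL\bigl(2sL+hx^{-1/(s+1)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
A set $T\subseteq G_k$ is determined by its product, since $n\in G_k$ belongs to $T$ exactly when a private prime of $n$ divides $\Pi(T)$.  As $B_k$ has at most $x^2$ blocks, the first assertion follows.

For the second, it is likewise enough to count the blocks $E$ of $B_k$ such that $\Pi(E)=\Pi(T)$ for some $s$-element set $T\subseteq J_k$.  Put $r=|E|$.  Then
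\[
 2^r\leq\Pi(E)\leq x^r,\qquad x^s<\Pi(E)\leq(x+h)^s\leq(2x)^s,
\]
and hence $s+1\leq r\leq2sL$.  Fix such an $r$.  The geometric mean $\Pi(E)^{1/r}$ lies between $a=x^{s/r}$ and $b=(x+h)^{s/r}$, so $\min E\leq b$ and $\max E\geq a$.  Among the $r$-element blocks of $B_k$, at most $b-a+1$ begin in $[a,b]$, and at most $r-1$ satisfy $\min E<a\leq\max E$.  By the mean value theorem, the number of possible $E$ is therefore at most
\[
 r+b-a\leq r+hx^{s/r-1}\leq2sL+hx^{-1/(s+1)}.
\]
Summing over $r$ gives \eqref{eq:count}.
\end{proof}

\section{The deleted sets}

Two classical arguments bound the two parts of $D_k$.

\begin{lemma}[Smooth integers]\label{lem:smooth}
We have $|J_k\setminus G_k|\ll h/\log L$.
\end{lemma}

\begin{proof}
The exponent of a prime $p$ in $\binom{x+h}{h}$ is
\[
 \sum_{i\geq1}\left(\left\lfloor\frac{x+h}{p^i}\right\rfloor
 -\left\lfloor\frac{x}{p^i}\right\rfloor
 -\left\lfloor\frac{h}{p^i}\right\rfloor\right).
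\]
Each term is $0$ or $1$, and is $0$ when $p^i>x+h$.  So every prime power dividing $\binom{x+h}{h}$ is at most $x+h\leq x^2$.  The integer $\Pi(J_k\setminus G_k)$ has no prime factor above $h$ and divides $\Pi(J_k)=h!\binom{x+h}{h}$.  Consequently
\[
 x^{|J_k\setminus G_k|}\leq\Pi(J_k\setminus G_k)\leq h!\,x^{2\pi(h)}.
\]
Taking logarithms gives $|J_k\setminus G_k|\leq(h\log h)/L+2\pi(h)$.  Now use \eqref{eq:Chebyshev} and $\log h\asymp\log L$.
\end{proof}

\begin{lemma}[Greedy covering]\label{lem:greedy}
Let $N,t\geq1$.  Given at most $N$ subsets of $G_k$, each of size at least $t$, there is a subset of $G_k$ of size at most $1+(h/t)\log N$ that meets them all.
\end{lemma}

\begin{proof}
Since $|G_k|\leq h$, some element lies in a proportion at least $t/h$ of the sets not yet met.  Choose it and repeat.  After $m$ choices at most $Ne^{-mt/h}$ sets remain, and this is less than $1$ once $m>(h/t)\log N$.
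\end{proof}

\begin{proposition}[Deletion bound]\label{prop:deletion}
For every $k\geq0$ we have $|D_k|\ll|J_k|/\log\log x_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth}, it suffices to meet all candidates with $O(h/\log L)$ elements.  We divide them into three classes.

\emph{Inner candidates of size $s\leq\sqrt L$.}  Here $hx^{-1/(s+1)}\leq3L^4e^{-\sqrt L/2}\leq1$, so \eqref{eq:count} gives $N_s\ll L^3$.  There are thus $O(L^{7/2})=O(h/\sqrt L)$ such candidates, and we take one element from each.

\emph{Inner candidates of size $s>\sqrt L$.}  Summing \eqref{eq:count} over $s\leq h$ shows that there are $O(h^3L^2)=O(L^{14})$ of these.  Lemma~\ref{lem:greedy} with $t=\sqrt L$ meets them with $O(h\log L/\sqrt L)$ elements.

\emph{Crossing candidates.}  There are at most $x^4$ of these, each of size at least $L^4/2\geq h/6$.  Lemma~\ref{lem:greedy} meets them with at most $1+24L$ elements.

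Each of the three contributions is $O(h/\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only $D_{k-1}$ and $D_k$ can meet $I_k$, where $D_{-1}=\varnothing$.  Proposition~\ref{prop:deletion} and \eqref{eq:parameters} therefore give
\begin{equation}\label{eq:local}
 |I_k\setminus A|\leq|D_{k-1}|+|D_k|\ll\frac{|I_k|}{\log\log x_k}\qquad(k\geq0).
\end{equation}
Since $x_0$ is large, it follows that $|A\cap I_k|\geq|I_k|/2$ for every $k$.  By Lemma~\ref{lem:detect}, the block products of $A$ are pairwise different.

Let $X\geq x_0$ and $Y\geq(\log X)^4$.  The intervals $I_k$ that meet $(X,X+Y]$ have $x_k\geq X/2$, and their total length is $Y+O((\log(X+Y))^4)\ll Y$.  Summing \eqref{eq:local} over them proves \eqref{eq:short}.  Taking $X=\sqrt N$ and $Y=N-\sqrt N$ gives $|[1,N]\setminus A|\ll N/\log\log N$ for large $N$, so $A$ has natural density one.
\end{proof}

\begin{thebibliography}{99}

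\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#421}, \url{https://www.erdosproblems.com/421}.

\bibitem{CCDN}
W.~Castryck, R.~Cluckers, P.~Dittmann and K.~H. Nguyen, \emph{The dimension growth conjecture, polynomial in the degree and without logarithmic factors}, Algebra Number Theory \textbf{14} (2020), 2261--2294.

\bibitem{Chojecki}
P.~Chojecki, \emph{Distinct consecutive products}, arXiv:2609.17543 (2026).

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{A theorem of Sylvester and Schur}, J. London Math. Soc. \textbf{9} (1934), 282--288.

\bibitem{ErdosGraham}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{ErdosSelfridge}
P.~Erd\H{o}s and J.~L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. \textbf{19} (1975), 292--301.

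\bibitem{Johnson}
D.~S. Johnson, \emph{Approximation algorithms for combinatorial problems}, J. Comput. System Sci. \textbf{9} (1974), 256--278.

\bibitem{Li}
R.~Li, \emph{Primes in almost all short intervals}, arXiv:2407.05651 (2024).

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. \textbf{13} (1975), 383--390.

\bibitem{Stein}
S.~K. Stein, \emph{Two combinatorial covering theorems}, J. Combin. Theory Ser. A \textbf{16} (1974), 391--397.

\end{thebibliography}

\end{document}
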